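\documentclass[12pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\ricc}{\operatorname{Ric}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\def\Y{\mathcal{Y}}
\def\Yf{\mathcal{Y}_{f}}
\def\SS{\mathbb{S}}
\def\RR{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Obstructions to the Yamabe problem with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A metric is $f$-Yamabe if $\nabla R=2\ricc(\nabla f,\cdot)$. Catino and Mastrolia asked whether this equation has any obstruction when the potential $f$ is prescribed, and when it can be solved in a given conformal class. We prove that every three-manifold carries a smooth potential, arbitrarily close to a constant, whose only $f$-Yamabe metrics are the flat ones. Hence the equation is solvable for all potentials on a closed three-manifold exactly when the manifold admits a flat metric. In every dimension $n\geq3$ we show that a generic conformal class contains no solution for any nonconstant potential, and that in any conformal class a generic potential admits only Ricci-flat solutions.
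\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth connected manifold of dimension $n\geq 3$, without boundary. Among the classical canonical metrics, those of constant scalar curvature form the widest class, denoted by $\Y$. On a closed manifold they exist in every conformal class, by the solution of the Yamabe problem (see \cite{lp}).

In \cite{cm}, Catino and Mastrolia attached to each classical family a counterpart depending on a \emph{potential} $f\in C^\infty(M)$, in the way that gradient Ricci solitons correspond to Einstein metrics. They obtained the inclusions
$$
\begin{array}{ccccc}
\mathcal E&\subset&\mathcal{HC}&\subset&\Y\\
\cap&&\cap&&\cap\\
\mathcal E_f&\subset&\mathcal{HC}_f&\subset&\Yf .
\end{array}
$$
Here $\mathcal E$ and $\mathcal{HC}$ stand for Einstein and harmonic curvature metrics, $\mathcal E_f$ for gradient Ricci solitons, and $\mathcal{HC}_f$ for metrics with $\diver(e^{-f}\operatorname{Riem})=0$. A triple $(M,g,f)$ belongs to $\Yf$, and $g$ is called \emph{$f$-Yamabe}, if $\diver(e^{-f}\ricc)=0$, that is, if
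\begin{equation}\label{yf}
dR=2\ricc(\nabla f,\cdot)\,.
\end{equation}
Since $\Yf$ is the largest class of the diagram, it is the natural candidate for a general existence theory. Two problems were posed in \cite[Sections 7 and 9]{cm}.
\begin{itemize}
\item[(A)] Given $f$, find a metric $g$ solving \eqref{yf}.
\item[(B)] Given $f$ and a metric $g_0$, find a solution $g\in[g_0]$.
\end{itemize}

For (B), the Kazdan--Warner identity \cite{kw1,be} was used in \cite{cm} to exclude first spherical harmonics on the round sphere, and the authors asked whether there are further obstructions. The problem on Euclidean space was later studied by Catino, Gazzola and Mastrolia \cite{cgm}. For (A), the question in \cite{cm} is whether any obstruction exists. There are reasons to expect none. Equation \eqref{yf} imposes only $n$ conditions on $n(n+1)/2$ unknowns. Moreover, on a closed surface it reads $R=Ce^f$, and it is solvable for every $f$ by \cite{kw2}.

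In this paper we answer both questions. Problem (A) is obstructed on every closed three-manifold that is not flat, and problem (B) is obstructed for generic data in every dimension $n\geq3$.

\medskip
{\bf Remarks:}
\begin{enumerate}
\item[1.] A Ricci-flat metric solves \eqref{yf} for every $f$. Our results identify situations in which there are no other solutions.
\item[2.] Nonexistence results for the prescribed Ricci equation, based on the Bianchi identity, go back to DeTurck \cite{dt} and DeTurck--Koiso \cite{dk}. There the whole Ricci tensor is given. Here no component of it is prescribed, and no bound or sign is assumed on the curvature.
\item[3.] Dimension three enters through Hopf's observation \cite{hopf} that $\SS^2$ carries no nonzero holomorphic quadratic differential. Along spherical level sets of $f$, it turns \eqref{yf} and the Bianchi identity into an elliptic inequality for a single function.
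\item[4.] We do not decide (A) in dimension $n\geq4$, nor for Morse potentials. See Section \ref{sec-final}.
\end{enumerate}

Section \ref{sec-main} states the results and Section \ref{sec-def} collects the tools. Sections \ref{sec-A} and \ref{sec-B} deal with problems (A) and (B), respectively.

\section{Main results}\label{sec-main}

All metrics and functions are smooth. We begin with problem (A).

\begin{theorem}\label{teo-A}
Let $M$ be a connected three-manifold. There exists $f\in C^\infty(M)$ such that, for every Riemannian metric $g$ on $M$,
$$
(M,g,f)\in\Yf\quad\Longleftrightarrow\quad g\ \text{is flat}.
$$
The function $f$ can be chosen in any neighbourhood of $0$ for the topology of $C^\infty$ convergence on compact sets.
\end{theorem}

Neither compactness nor completeness is assumed. In the closed case we obtain the following characterization.

\begin{cor}\label{cor-A}
On a closed connected three-manifold, problem \emph{(A)} is solvable for every potential if and only if the manifold admits a flat metric.
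\end{cor}

Thus on $\SS^3$, or on a closed hyperbolic three-manifold, there are potentials arbitrarily close to a constant with no $f$-Yamabe metric at all, although the equation for constant $f$ is solvable in every conformal class.

For problem (B) the obstruction holds in all dimensions and is generic. Recall that a set is \emph{residual} if it contains a countable intersection of open dense sets; we use the $C^\infty$ topology.

\begin{theorem}\label{teo-B}
Let $M$ be closed and connected, of dimension $n\geq3$.
\begin{itemize}
\item[i)] For a residual set of metrics $g_0$, problem \emph{(B)} has no solution for any nonconstant $f$.
\item[ii)] For every metric $g_0$ there is a residual set of potentials $f$ for which the solutions of problem \emph{(B)} are exactly the Ricci-flat metrics in $[g_0]$.
\end{itemize}
\end{theorem}

In particular, (B) is solvable for all potentials if and only if $[g_0]$ contains a Ricci-flat metric.

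\section{Notation and some useful formulas}\label{sec-def}

\subsection{The equation on a shell}
Let $S=\SS^2\times[0,\delta]$, let $s$ be the second coordinate, and let $g$ be a metric on $S$. Flowing along $\nabla s/|\nabla s|^2$, we may write
$$
g=N^2ds^2+\gamma_s,\qquad \nu=N^{-1}\partial_s,\qquad K=\tfrac1{2N}\partial_s\gamma,\qquad H=\tr_\gamma K .
$$
In this subsection $d$ and $\diver$ act on the spheres $\{s=\text{const}\}$. We decompose the Ricci tensor as
$$
u=\ricc(\nu,\nu),\qquad w=\ricc(\nu,\cdot)|_{T\SS^2},\qquad \ricc|_{T\SS^2}=\tau+\tfrac12(R-u)\gamma ,
$$
where $\tau$ is trace-free, and we set
$$
e=u-\tfrac12R,\qquad b=\tfrac12(3u-R).
$$
The Einstein tensor $G=\ricc-\frac12Rg$ has components $e$, $w$ and $\tau-\frac12u\gamma$. Since $\diver_g G=0$, we have $\diver_g(GX)=\langle G,\nabla X\rangle$ for every vector field $X$. Taking first $X=\nu$, and then $X$ tangent to $\SS^2$ and independent of $s$, we get
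\begin{align}
\partial_se+N^{-1}\diver(N^2w)&=N\langle K,\tau\rangle-NHb,\label{b1}\\
\diver(N\tau)&=\tfrac12N\,du+b\,dN-\partial_sw-NHw .\label{b2}
\end{align}

Suppose now that $f=f(s)$, with $\varphi:=f'>0$ on $(0,\delta)$, and put $\kappa=\varphi'/\varphi$. Equation \eqref{yf} becomes
\begin{equation}\label{ys}
\partial_sR=2\varphi u,\qquad dR=2\varphi N^{-1}w .
\end{equation}

Fix an area form $\mu$ of total area one on $\SS^2$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2(\mu)$ norm and product, and a bar for the $\mu$-average. Let $A=A(s)$ be the self-adjoint operator defined by
$$
(Av,v)=\int_{\SS^2}N^2|dv|_\gamma^2\,\mu .
$$
Then $\overline{Av}=0$, the quantity $(Av,v)$ is comparable to $\|dv\|^2$, and $|(A'v,v)|\leq C(Av,v)$.

On a surface, the divergence is an elliptic operator on trace-free symmetric two-tensors, and its kernel consists of the real parts of holomorphic quadratic differentials. On $\SS^2$ this kernel is trivial \cite{hopf}. Hence every trace-free symmetric two-tensor $T$ satisfies
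\begin{equation}\label{hopf}
\|T\|\leq C\|\diver T\|_{H^{-1}},
\end{equation}
with $C$ uniform when $\gamma$ ranges in a $C^\infty$-compact set of metrics.

By the \emph{bounds of the shell} we mean $C^3$ bounds for $N^{\pm1}$ and $\gamma^{\pm1}$, a bound for $\varphi$, and the constant in \eqref{hopf}. Constants denoted by $C$ depend only on these.

\begin{lemma}\label{lem-red}
Assume \eqref{ys}. Given a smooth function $\rho(s)$, define on $\SS^2\times(0,\delta)$
$$
v=\frac{R-\rho}{2\varphi},\qquad z=v_s+\kappa v,\qquad u_0=\frac{\rho'}{2\varphi},\qquad e_0=u_0-\frac\rho2,\qquad b_0=\frac{3u_0-\rho}2 .
$$
Then $u=u_0+z$, $w=N\,dv$, and for each $s$
\begin{equation}\label{red}
\|\tau\|+\|z_s-Av+e_0'\|\leq C\big(\|v_s\|+(1+|\kappa|)\|v\|+\|dv\|+|b_0|\big).
\end{equation}
\end{lemma}

\begin{proof}
The formulas for $u$ and $w$ are just \eqref{ys}. They give
$$
e=e_0+z-\varphi v,\qquad b=b_0+\tfrac32z-\varphi v .
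$$
The right-hand side of \eqref{b2} is therefore
$$
\tfrac12N\,dz+b\,dN-N\,dv_s-(N_s+N^2H)\,dv ,
$$
whose $H^{-1}$ norm is at most $C(\|z\|+\|b\|+\|v_s\|+\|v\|)$. Applying \eqref{hopf} to $N\tau$ gives the bound on $\tau$.

Next, $(\varphi v)_s=\varphi z$, so $\partial_se=e_0'+z_s-\varphi z$. Also $N^{-1}\diver(N^3dv)$ differs from $-Av$ by a term bounded by $C|dv|$. The second bound now follows from \eqref{b1}.
\end{proof}

\subsection{Jets}
The next lemma is the elementary case of Thom's transversality theorem.

\begin{lemma}\label{lem-jet}
Let $E$ be a vector bundle over a closed manifold. Suppose that $\mathcal B\subset J^kE$ is covered by countably many images of smooth maps, each defined on a manifold whose dimension is less than the rank of $J^kE$. Then the sections whose $k$-jet misses $\mathcal B$ form a residual set.
\end{lemma}

\begin{proof}
It suffices to treat the image $\mathcal C$ of a compact piece of one domain, lying over a chart in which $E$ is trivial. Missing $\mathcal C$ is an open condition.

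To see that it is dense, fix a section $\sigma$ and a cutoff $\chi$, supported in the chart and equal to one near the projection of $\mathcal C$. For a jet $j$ near $\mathcal C$, based at $p$, the equation $j^k(\sigma+\chi Q)(p)=j$ determines a polynomial $Q$ of degree at most $k$, smoothly in $j$. The dimension of the space of such polynomials is the rank of $J^kE$. Hence those arising from $j\in\mathcal C$ form a null set.
\end{proof}

\section{Problem (A): potentials that force flatness}\label{sec-A}

Let $\Psi:\RR\to[0,1]$ be the smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with
$$
\Psi'(\sigma)=c_0\exp\big(-\sigma^{-1/2}-(1-\sigma)^{-1/2}\big)\qquad\text{for }0<\sigma<1 .
$$
A \emph{step} is a shell $\SS^2\times[0,\delta]$ with a potential
$$
f=\text{const}+a\Psi(s/\delta),\qquad 0<a\leq\delta\leq1 .
$$
On a step $\varphi\leq\sup\Psi'$. With $\sigma=s/\delta$, we have
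\begin{equation}\label{kap}
\kappa=\frac{\sigma^{-3/2}-(1-\sigma)^{-3/2}}{2\delta},\qquad
\kappa'=-\frac{3\big(\sigma^{-5/2}+(1-\sigma)^{-5/2}\big)}{4\delta^2}.
\end{equation}
In particular,
\begin{equation}\label{kap2}
-\kappa'\geq\delta^{-2},\qquad|\kappa|\leq\delta|\kappa'|,\qquad\int_0^\delta\frac{\kappa^2}{|\kappa'|}\,ds\leq C\delta .
\end{equation}

We shall use the following observation twice. In the setting of Lemma \ref{lem-red}, suppose that, at $s=0$, the function $R-\rho$ vanishes and $z$ vanishes to infinite order. Since $(\varphi v)_s=\varphi z$ and $\varphi$ is increasing near $0$,
$$
|v(\cdot,s)|\leq s\sup_{\SS^2\times[0,s]}|z|\qquad\text{for small } s .
$$
The same holds for tangential derivatives. As $v_s=z-\kappa v$, and $\kappa$ and its derivatives grow at most like powers of $1/s$, we conclude that
\begin{equation}\label{flat}
v\ \text{vanishes to infinite order at } s=0 .
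\end{equation}
The analogous statement holds at $s=\delta$.

\subsection*{Thin steps}
The first result says that a thin step cannot join two Einstein boundaries unless both Einstein constants vanish.

\begin{proposition}\label{pro-thin}
Let $g$ solve \eqref{yf} on a step. Suppose that, for some constants $\lambda_0,\lambda_1$, the tensor $\ricc-\lambda_0g$ vanishes to infinite order at $s=0$ and $\ricc-\lambda_1g$ vanishes to infinite order at $s=\delta$. If $\delta$ is smaller than a positive constant depending only on the bounds of the shell, then $\lambda_0=\lambda_1=0$.
\end{proposition}

\begin{proof}
Set
$$
\ell=\frac{3(\lambda_1-\lambda_0)}{2a},\qquad\eta=|\ell-\lambda_0|+|\lambda_1-\lambda_0| .
$$
It suffices to prove that $\eta=0$, since then $\lambda_1=\lambda_0=\ell=0$. Note that
\begin{equation}\label{al}
a|\lambda_0|\leq a\eta+\tfrac32|\lambda_1-\lambda_0|\leq C\eta .
\end{equation}

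Let $P$ be the polynomial of degree at most three with
$$
P(0)=3\lambda_0,\qquad P(a)=3\lambda_1,\qquad P'(0)=2\lambda_0,\qquad P'(a)=2\lambda_1 .
$$
On $[0,a]$, the quadratic polynomial $P'/2$ has end values $\lambda_0,\lambda_1$ and mean $\ell$. Together with \eqref{al}, this gives
\begin{equation}\label{P}
|P'/2-\lambda_0|+a|P''|\leq C\eta,\qquad|P-3\lambda_0|\leq C\big(a\eta+|\lambda_1-\lambda_0|\big).
\end{equation}
We apply Lemma \ref{lem-red} with $\rho=P(a\Psi(s/\delta))$. Then $u_0=P'/2$ and $e_0'=\frac12\varphi(P''-P')$. By \eqref{al} and \eqref{P},
$$
|b_0|\leq C\eta,\qquad|e_0'|\leq C\eta\varphi/a\leq C\eta/\delta .
$$
At both ends, $R-\rho$ vanishes and $z=u-u_0$ vanishes to infinite order. By \eqref{flat}, so does $v$.

Integration by parts therefore gives
$$
-\int_0^\delta(z_s-Av,v)\,ds=\int_0^\delta\Big(\|v_s\|^2-\frac{\kappa'}2\|v\|^2+(Av,v)\Big)ds .
$$
The right-hand side is comparable to
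$$
\mathcal I^2:=\int_0^\delta\big(\|v_s\|^2+|\kappa'|\|v\|^2+\|dv\|^2\big)ds .
$$
By \eqref{kap2}, we have $\int\|v\|^2\leq\delta^2\mathcal I^2$ and $\int|\kappa|\|v\|^2\leq\delta\,\mathcal I^2$. Hence \eqref{red} yields
$$
\mathcal I^2\leq\frac{C\eta}\delta\int_0^\delta\|v\|\,ds+C\delta\,\mathcal I^2\leq C\eta\delta^{1/2}\mathcal I+C\delta\,\mathcal I^2 .
$$
For small $\delta$ we obtain $\mathcal I\leq C\eta\delta^{1/2}$. By the Cauchy--Schwarz inequality and the last estimate in \eqref{kap2}, the integral over $[0,\delta]$ of the right-hand side of \eqref{red} is then at most
$$
C\delta^{1/2}\mathcal I+C\delta\eta\leq C\delta\eta .
$$

Now average $z_s-Av+e_0'$ over $\SS^2$ and integrate in $s$. Since $\overline{Av}=0$ and $e_0(0)=-\lambda_0/2$, we find
\begin{equation}\label{avg}
\big|\bar z(s)+e_0(s)+\tfrac12\lambda_0\big|\leq C\delta\eta\qquad\text{for all } s\in[0,\delta].
\end{equation}
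At $s=\delta$ this says that $|\lambda_1-\lambda_0|\leq C\delta\eta$. By \eqref{P} and $a\leq\delta$, it follows that $|\rho-3\lambda_0|\leq C\delta\eta$. As $\bar u=\bar z+e_0+\rho/2$, inequality \eqref{avg} now gives
$$
|\bar u(s)-\lambda_0|\leq C\delta\eta .
$$
Finally, the first equation in \eqref{ys} shows that
$$
\ell=\frac1a\int_0^\delta\varphi\,\bar u\,ds,\qquad\text{where}\qquad\frac1a\int_0^\delta\varphi\,ds=1 .
$$
Thus $|\ell-\lambda_0|\leq C\delta\eta$. Altogether $\eta\leq C\delta\eta$, and so $\eta=0$ when $\delta$ is small.
\end{proof}

\subsection*{Unique continuation across a step}
Here no smallness is available, and the coefficient $\kappa$ is singular at the boundary. We use a Carleman estimate for operator-valued differential inequalities, in the spirit of \cite{an}.

\begin{lemma}\label{lem-car}
Let $\kappa_0=\beta s^{-3/2}$ with $\beta\geq0$. Suppose that $v$ vanishes to infinite order at $s=0$ and that, for small $s>0$,
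$$
\|v_{ss}+\kappa_0v_s+\kappa_0'v-Av\|\leq C\big(\|v_s\|+(1+\kappa_0)\|v\|+\|dv\|\big).
$$
Then $v=0$ for small $s$.
\end{lemma}

\begin{proof}
Let $s_0<1$ be small, and let $\chi(s)$ be a cutoff equal to one on $[0,s_0/2]$ and supported in $[0,s_0)$. For large $t$, put $q=s^{-t}\chi v$. All integrals below converge and produce no boundary terms, because $q$ vanishes to infinite order at $s=0$.

Let $\mathcal P=\partial_s^2+\kappa_0\partial_s+\kappa_0'-A$. A direct computation gives $s^{-t}\mathcal P(\chi v)=\mathcal Sq+\mathcal Tq$, where
$$
\mathcal S=\partial_s^2+W-A,\qquad\mathcal T=2m\,\partial_s+m',
$$
$$
m=\frac{\kappa_0}2+\frac ts,\qquad W=\frac{t^2}{s^2}+\Big(t-\frac34\Big)\frac{\kappa_0}s .
$$
For $t\geq2$ we have
\begin{equation}\label{mW}
-m'\geq\frac ms,\quad-W'\geq\frac{2W}s,\quad W\geq\frac{tm}s\geq\frac{t^2}{s^2},\quad|m'''|+\Big|\Big(\frac ms\Big)''\Big|\leq\frac{Cm}{s^3}.
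\end{equation}
Integrating by parts and using \eqref{mW}, for large $t$ we get
\begin{align*}
2\int(\mathcal Sq,\mathcal Tq)&=\int\Big(-4m'\|q_s\|^2+(m'''-2mW')\|q\|^2+2m(A'q,q)\Big)\\
&\geq\int\frac ms\big(4\|q_s\|^2+3W\|q\|^2\big)-C\int m\,(Aq,q).
\end{align*}
On the other hand, $Aq=q_{ss}+Wq-\mathcal Sq$. Hence, again for large $t$,
\begin{align*}
\int\frac ms(Aq,q)&\leq\int\Big(\frac{mW}s+\frac12\Big(\frac ms\Big)''+\frac{m^2}{4s^2}\Big)\|q\|^2+\int\|\mathcal Sq\|^2\\
&\leq2\int\frac{mW}s\|q\|^2+\int\|\mathcal Sq\|^2 .
\end{align*}
Combine the two inequalities, and fix $s_0$ with $Cs_0\leq\frac12$. This gives
$$
\int\|\mathcal Sq+\mathcal Tq\|^2\geq\int\frac ms\Big(\|q_s\|^2+W\|q\|^2+\frac12(Aq,q)\Big).
$$
Since $m/s\geq t$ and $mW/s\geq tm^2$, we arrive at
\begin{equation}\label{carl}
t\int\big(\|q_s\|^2+m^2\|q\|^2+\|dq\|^2\big)\leq C\int s^{-2t}\|\mathcal P(\chi v)\|^2 .
\end{equation}

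By hypothesis, $s^{-t}\|\mathcal P(\chi v)\|$ is bounded by $C(\|q_s\|+m\|q\|+\|dq\|)$ plus a term supported in $[s_0/2,s_0]$. The latter is at most $C'(s_0/2)^{-t}$, with $C'$ independent of $t$. For large $t$ the first contribution is absorbed in the left-hand side of \eqref{carl}. Therefore
$$
\int_0^{s_0/2}\Big(\frac{s_0}{2s}\Big)^{2t}\|v\|^2\,ds
$$
stays bounded as $t\to\infty$, and $v=0$ on $(0,s_0/2)$.
\end{proof}

\begin{proposition}\label{pro-uc}
Let $g$ solve \eqref{yf} on a step. If $\ricc$ vanishes to infinite order at $s=0$, then $\ricc=0$ on the whole step.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem-red} with $\rho=0$. Then $e_0=b_0=0$ and $z=u$, so \eqref{flat} holds. Moreover $z_s=v_{ss}+\kappa v_s+\kappa'v$. By \eqref{kap}, the function $\kappa-\frac12\delta^{1/2}s^{-3/2}$ is smooth at $s=0$. Thus \eqref{red} implies the hypothesis of Lemma \ref{lem-car}, and $v=0$ for small $s$.

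Let $(0,s_1)$ be the maximal interval on which $v=0$. If $s_1<\delta$, then $\kappa$ is smooth near $s_1$. Lemma \ref{lem-car}, with $\beta=0$ and with $s-s_1$ in place of $s$, then contradicts maximality.

Hence $v\equiv0$. It follows that $R$, $u$ and $w$ vanish, and $\tau=0$ by \eqref{red}.
\end{proof}

\subsection*{Construction of the potential}
Fix an auxiliary metric $h$ on $M$ and a dense sequence $(x_k)$. We choose inductively pairwise disjoint closed shells
$$
S_j=\{r_j\leq d_h(c_j,\cdot)\leq(1+\delta_j)r_j\},\qquad\delta_j=1/j,\qquad 0<r_j\leq1/j ,
$$
with $2r_j$ smaller than the injectivity radius of $h$ at $c_j$. We require that $S_j$ contain the first point $x_k$ not in $S_1\cup\dots\cup S_{j-1}$. This is possible because the complement of that union is open and nonempty. Every $x_k$ then lies in some shell.

Set
$$
Z=M\setminus\bigcup_j\operatorname{int}S_j .
$$
This is a closed set containing every $\partial S_j$, and it has the following property:
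\begin{equation}\label{acc}
\text{every } p\in Z \text{ is the limit of a sequence of shells } S_j \text{ with } j\to\infty .
\end{equation}
Indeed, let $O$ be a neighbourhood of $p$ and let $J\in\mathbb N$. The open set $O\setminus(S_1\cup\dots\cup S_J)$ is nonempty, even when $p$ lies on the boundary of one of these shells. It contains some $x_k$, and so it meets a shell $S_j$ with $j>J$. The diameters of the shells tend to zero, which proves \eqref{acc}.

On $S_j$ put $s=d_h(c_j,\cdot)/r_j-1$. Let $\Psi_j$ be $\Psi(s/\delta_j)$ on $S_j$, extended by $0$ on the inner ball and by $1$ on the rest of $M$. Given $\varepsilon>0$, choose $0<a_j\leq\delta_j$ with $a_j\|\Psi_j\|_{C^j}\leq\varepsilon2^{-j}$, and define
$$
f=\sum_{j\geq1}a_j\Psi_j\in C^\infty(M).
$$
By decreasing the $a_j$, we can place $f$ in any prescribed neighbourhood of $0$. Clearly $df=0$ on $Z$. For $i\neq j$, the function $\Psi_i$ is constant on the connected set $S_j$. Hence each $S_j$ is a step for $f$.

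\subsection*{Proof of Theorem \ref{teo-A} and Corollary \ref{cor-A}}
Flat metrics solve \eqref{yf}. Conversely, let $g$ be any solution for the potential just constructed.

\smallskip
\emph{Step 1: $\ricc=\frac13Rg$ on $Z$.} On $S_j$, let $\theta=\ricc(\nabla s,\cdot)$, which is smooth up to the boundary. By \eqref{yf}, the form $\varphi\,\theta=\frac12dR$ is closed. Hence
$$
\kappa\,ds\wedge\theta+d\theta=0\qquad\text{in the interior of } S_j .
$$
Since $|\kappa|\to\infty$ at the boundary, $ds\wedge\theta=0$ on $\partial S_j$.

Let $p\in Z$, and take shells converging to $p$ as in \eqref{acc}. Every direction in $T_p^*M$ is a limit of conormal directions to their inner spheres. Therefore
$$
\xi\wedge\ricc(\xi^\sharp,\cdot)=0\qquad\text{for all }\xi\in T_p^*M .
$$
So $\ricc$ is a multiple of $g$ at $p$.

\smallskip
\emph{Step 2: this holds to infinite order.} Let $F$ be a smooth function on an open set $O$, vanishing on $Z\cap O$. For each small shell near a point $p\in Z\cap O$, the function $F$ vanishes on the inner sphere, so it has a critical point in the inner ball. By \eqref{acc}, $dF(p)=0$. Iterating in local coordinates, we see that $F$ vanishes to infinite order on $Z\cap O$.

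We apply this to the components of the trace-free Ricci tensor, and to those of $dR$, which vanishes on $Z$ by \eqref{yf}. It follows that $\ricc-\frac13R(p)g$ vanishes to infinite order at each $p\in Z$. Moreover $R$ is constant on each boundary sphere of each shell.

\smallskip
\emph{Step 3: $\ricc$ vanishes to infinite order on $Z$.} Take shells $S_j$ converging to $p\in Z$. Equation \eqref{yf} is unchanged when $g$ is multiplied by a constant. Pull back $r_j^{-2}g$ by the map $x\mapsto\exp^h_{c_j}(r_jx)$, using an $h$-orthonormal frame at $c_j$. Along a subsequence, these metrics converge smoothly on $\{|x|\leq2\}$ to a metric with constant coefficients, while $s=|x|-1$.

Thus the bounds of the rescaled shells are uniform in $j$, and $\delta_j\to0$. By Step 2 and Proposition \ref{pro-thin}, $\ricc=0$ on $\partial S_j$ for large $j$ in the subsequence. By continuity $\ricc(p)=0$, and Step 2 gives vanishing to infinite order.

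\smallskip
\emph{Step 4: conclusion.} Since $\partial S_j\subset Z$, Proposition \ref{pro-uc} shows that $\ricc=0$ on every $S_j$. Hence $g$ is Ricci-flat, and therefore flat because $n=3$.

This proves Theorem \ref{teo-A}. Corollary \ref{cor-A} follows, since a flat metric solves \eqref{yf} for every potential. \qed

\section{Problem (B): generic obstructions}\label{sec-B}

We count jets of solutions and apply Lemma \ref{lem-jet}. Arguments of this kind have been used to show that other overdetermined geometric equations generically have no solutions; see for instance \cite{bcs,km}.

Let $D_k=\binom{n+k}{n}$ be the number of derivatives of order at most $k$ of one function. It grows like $k^n/n!$. For fixed $r$, the number of those containing fewer than $r$ factors $\partial_1$ is $O(k^{n-1})$.

Throughout, $\omega=\ricc(\nabla f,\cdot)$, so that \eqref{yf} implies $dR=2\omega$ and $d\omega=0$. We use a countable family of charts, obtained from a finite atlas by rational linear changes of coordinates.

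\subsection*{Proof of Theorem \ref{teo-B} i)}
Let $g=e^{2\psi}g_0$ solve \eqref{yf}, and suppose that $df(p)\neq0$. Choose one of our charts with $df\wedge dx^1\neq0$ at $p$. Consider the $n$ equations
\begin{equation}\label{sys}
\partial_1R-2\omega_1=0,\qquad\partial_1\omega_i-\partial_i\omega_1=0\quad(2\leq i\leq n).
\end{equation}
They have order three in $g$ and order two in $f$, and they are affine in the third derivatives of $g$. We claim that the coefficient of $\partial_1^3g$ has rank $n$.

Put $\xi=dx^1$. On symmetric tensors $T$ with $T(\xi^\sharp,\cdot)=0$, the coefficients of $\partial_1^2g$ in $\ricc$ and in $R$ act as
$$
T\mapsto-\tfrac12|\xi|^2T-\tfrac12(\tr T)\,\xi\otimes\xi,\qquad T\mapsto-|\xi|^2\tr T .
$$
Let $X\neq0$ be the orthogonal projection of $\nabla f$ onto $\ker\xi$. On such tensors, the coefficient of $\partial_1^3g$ in \eqref{sys} is
$$
T\mapsto-|\xi|^2\big(\tr T,\ \tfrac12T(X,\partial_2),\dots,\tfrac12T(X,\partial_n)\big).
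$$
Here $T$ is an arbitrary symmetric form on $\ker\xi$, which has dimension at least two. So $\tr T$ and $T(X,\cdot)$ can be prescribed independently, and the claim follows.

Thus, on one of finitely many open subsets of the space of jets in this chart, \eqref{sys} can be solved smoothly for the derivatives $\partial_1^3$ of $n$ components of $g$. Differentiate the resulting equations, and argue by induction, first on the order and then on the number of factors $\partial_1$. With $n_*=n(n+1)/2$, we find that $j^kg(p)$ is a smooth function of:
\begin{itemize}
\item the point $p$ and the $k$-jet of $f$;
\item the $k$-jets of the remaining $n_*-n$ components of $g$;
\item the $O(k^{n-1})$ derivatives of the $n$ chosen components that contain fewer than three factors $\partial_1$.
\end{itemize}
Adding the $k$-jet of $\psi$, we see that $j^kg_0(p)=j^k(e^{-2\psi}g)(p)$ lies in one of countably many smooth images of manifolds of dimension
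$$
(n_*-n+2)D_k+O(k^{n-1}).
$$
Since $n\geq3$, this is less than $n_*D_k$ for large $k$. By Lemma \ref{lem-jet}, a residual set of metrics $g_0$ avoids all these jets. For such $g_0$, every solution has $df\equiv0$. \qed

\subsection*{Proof of Theorem \ref{teo-B} ii)}
Fix $g_0$, and let $g=e^{2\psi}g_0$ solve \eqref{yf}. Suppose that $\ricc$ is not a multiple of $g$ at some point $p$. Write $\omega_j=L^i_j\,\partial_if$, where $L$ is the Ricci endomorphism of $g$. As $L(p)$ is not scalar, $L^1_2(p)\neq0$ in one of our charts.

The coefficient of $\partial_1^3\psi$ in $\partial_1R$ is $-2(n-1)g^{11}\neq0$. The coefficient of $\partial_1^2f$ in $\partial_1\omega_2-\partial_2\omega_1$ is $L^1_2$. On the open set of jets where $L^1_2\neq0$, we therefore have equations
$$
\partial_1^3\psi=\Phi_1(x,j^3\psi,j^1f),\qquad\partial_1^2f=\Phi_2(x,j^3\psi,j^2f).
$$
Here $\Phi_1$ and $\Phi_2$ are smooth, $\Phi_1$ does not involve $\partial_1^3\psi$, and $\Phi_2$ does not involve $\partial_1^2f$.

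Call \emph{free} the derivatives of $\psi$ with fewer than three factors $\partial_1$, and those of $f$ with fewer than two. Given the free derivatives, the first equation determines $j^{r+2}\psi$ from $j^rf$. The second determines $j^{r+1}f$ from $j^{r+2}\psi$. Starting from $r=1$ and alternating, we express $j^kf(p)$ as a smooth function of $p$ and of $O(k^{n-1})$ free derivatives. For large $k$, the number of these parameters is less than $D_k$.

By Lemma \ref{lem-jet}, a residual set of potentials avoids all such jets, and we may discard the constants from this set. For a potential in it, every solution $g\in[g_0]$ has vanishing trace-free Ricci tensor. By Schur's lemma, $\ricc=\lambda g$ with $\lambda$ constant. Then \eqref{yf} reads $\lambda\,df=0$, so $\lambda=0$. Conversely, Ricci-flat metrics are solutions. \qed

\section{Final remarks and open questions}\label{sec-final}

\begin{itemize}
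\item[1.] The construction of $f$, together with Steps 1 and 2 of the proof of Theorem \ref{teo-A}, works in every dimension $n\geq3$. Hence every connected $n$-manifold has a nonconstant potential for which all \emph{real analytic} solutions of \eqref{yf} are Einstein, and therefore Ricci-flat. For smooth solutions and $n\geq4$, our argument stops at \eqref{hopf}, because $\SS^{n-1}$ carries an infinite dimensional space of trace-free and divergence-free symmetric tensors. Is (A) always solvable on closed manifolds of dimension at least four?

\item[2.] The potential of Theorem \ref{teo-A} has a large, infinitely degenerate critical set, and the proof depends on this. Is (A) solvable on closed three-manifolds for every Morse function?

\item[3.] By Theorem \ref{teo-B}, a sufficient condition for (B) can hold only on a meagre set of potentials, unless the conformal class contains a Ricci-flat metric. The radial setting of \cite{cgm} and the warped products of \cite{cm} are special in this sense. It would be interesting to describe the conformal classes that contain an $f$-Yamabe metric for some nonconstant $f$.
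\end{itemize}

\end{document}
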